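\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathsf F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\epsilon}

\title[Cone times via a covariance identity]{Cone times for the critical Fortuin-Kasteleyn model on a random planar map via a covariance identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
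Sheffield (2011) encoded the critical Fortuin-Kasteleyn planar map by a random word of burgers and orders, and proved that the associated walk has a correlated planar Brownian motion as its scaling limit. Gwynne, Mao, and Sun (2015) proved that the flexible orders of the word converge, jointly with the walk, to the $\pi/2$-cone times of this Brownian motion. We give a short proof of their theorem. It rests on an exact identity: the product of the two coordinates of the walk has the same mean at time $n$ as at the last flexible order in $[1,n]$ whose match lies outside $[1,n]$. A matching bound for Brownian motion then identifies the scaling limit of this time. The proof uses no conditioned walks, tail exponents, or regular variation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

A critical Fortuin-Kasteleyn (FK) planar map with parameter $q\in(0,4)$ is a random planar map with a distinguished set of edges. Each configuration has weight $\sqrt q$ per loop separating a primal cluster from a dual cluster. Sheffield's bijection~\cite{She} encodes the infinite-volume version of this model (see also~\cite{Chen}) by a word of iid symbols. The word determines a non-Markovian walk on $\Z^2$, which converges after rescaling to a positively correlated planar Brownian motion.

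The loops correspond to the symbols of the word called flexible orders. In the mating of trees construction of Duplantier, Miller, and Sheffield~\cite{DMS}, the continuum loops are described in the same way by the $\pi/2$-cone times of the Brownian motion. The main theorem of Gwynne, Mao, and Sun~\cite[Theorem 1.8]{GMS} states that the flexible orders converge to the cone times. Their scaling limit for the areas and boundary lengths of the complementary components of FK loops is deduced from it in~\cite[Section 2]{GMS}.

It is easy to see that a limit of long flexible order intervals is a cone interval. The difficulty is the converse, because a path which is uniformly close to the Brownian motion need not have any long cone intervals. In~\cite[Sections 3--6]{GMS} the converse is reached in several stages:
\begin{itemize}
\item lower bounds for rare events, and a bound on the number of unfilled flexible orders;
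\item regularity estimates and an invariance principle for the walk conditioned to stay in a quadrant;
\item regular variation of the exit time from the quadrant, and the Dynkin-Lamperti theorem;
\item a stopping time argument which turns approximate cone times into flexible orders.
\end{itemize}

In this paper we replace all four stages by a comparison of two expectations. Consider the last flexible order in $[1,n]$ which consumes a burger produced before time 1. In the limit, this time is at most the last time in $[0,1]$ at which both coordinates of the Brownian motion are at a running minimum. The product of the two coordinates is strictly increasing along such minima. So the two times agree as soon as the expected product at the first is no smaller than the expected product at the second. We show that both expectations equal the covariance of the two coordinates. Apart from textbook probability, the only inputs are the results of~\cite{She} recalled in Section~\ref{sec-model}. The conditioned limit theorems and tail estimates of~\cite{GMS}, which have further uses in~\cite{GS2,GS3}, are bypassed and are not reproved here.

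Several of our tools come from earlier work. The backward decomposition of the word in Section~\ref{sec-discrete} is the one behind the reduced walk of Berestycki, Laslier, and Ray~\cite{BLR}. The device of exchanging the two burger types inside one excursion is taken from Sheffield's variance computation~\cite[Section 3.1]{She}. The same decomposition has recently been combined with exact enumeration by Berestycki and Da Silva~\cite{BDS}, who obtain sharp tails for loops and clusters, and by Da Silva, Hu, Powell, and Wong~\cite{DHPW}, who treat $q=4$. The Brownian times in Section~\ref{sec-continuum} are the ancestor free times of~\cite{DMS}. For the theory of these times and of cone times, which we do not need, see~\cite{Shi,Evans,LG,DPW}. The coupling and the compactness arguments of Section~\ref{sec-cone-conv} follow~\cite[Section 6.2]{GMS}. To our knowledge, the covariance identity and its use to identify the limit are new.

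\subsection{Inventory accumulation model}\label{sec-model}

Fix $p\in(0,1/2)$, which corresponds to $q=4p^2/(1-p)^2$. Let $X=(X_j)_{j\in\Z}$ be a sequence of iid symbols with law
\[
\PP(\mathsf h)=\PP(\mathsf c)=\frac14,\qquad \PP(\mathsf H)=\PP(\mathsf C)=\frac{1-p}{4},\qquad \PP(\F)=\frac p2 .
\]
The symbols $\mathsf h$ and $\mathsf c$ are \emph{burgers}: a hamburger and a cheeseburger. The others are \emph{orders}: $\mathsf H$ accepts only a hamburger, $\mathsf C$ accepts only a cheeseburger, and the \emph{flexible order} $\F$ accepts either. Each order consumes the most recent burger which it accepts and which has not yet been consumed. The order and the burger are then \emph{matched}. Whether $j<k$ are matched depends only on $X_j\dots X_k$. By~\cite[Proposition 2.2]{She}, a.s.\ every $j\in\Z$ has a match, which we denote by $\phi(j)$.

The \emph{reduced word} $X(a,b)$ lists the symbols with index in $[a,b]$ whose match is outside $[a,b]$: first the orders and then the burgers, each in order of appearance. If $X_i=\F$, we call $i$ an \emph{$\F$-time} and $[\phi(i),i]$ an \emph{$\F$-interval}. In this case $\phi_*(i)$ denotes the match of the rightmost order of $X(\phi(i),i)$, with $\phi_*(i)=\phi(i)$ if there is no such order.

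Define $D=(d,d^*):\Z\to\Z^2$ by $D(0)=0$ and the following rule. The step $D(j)-D(j-1)$ is $(1,0)$ if $X_j=\mathsf h$ and $(0,1)$ if $X_j=\mathsf c$, and the step of an order is the negative of the step of its match. Note that $S:=d+d^*$ is a simple random walk whose $j$th step depends only on $X_j$. Interpolate $D$ linearly and set
\[
Z^n(t)=(U^n(t),V^n(t)):=n^{-1/2}D(nt),\qquad t\in\R .
\]
Let $Z=(U,V)$ be a two-sided planar Brownian motion with $Z(0)=0$ and
\begin{equation}\label{eqn-cov}
\operatorname{Var}U(t)=\operatorname{Var}V(t)=\frac{1-p}{2}|t|,\qquad \operatorname{Cov}(U(t),V(t))=\frac p2|t| .
\end{equation}

\begin{thm}[{Sheffield~\cite[Theorem 2.5 and Lemma 3.1]{She}}]\label{thm-she}
As $n\to\infty$, the paths $Z^n$ converge in law to $Z$ for the topology of uniform convergence on compacts, and $n^{-1}\operatorname{Var}(d(n)-d^*(n))\to 1-2p$.
\end{thm}

We have $4dd^*=S^2-(d-d^*)^2$, and $d(n)-d^*(n)$ has mean zero by symmetry. So the second assertion says that
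\begin{equation}\label{eqn-cov-limit}
n^{-1}\,\E[d(n)d^*(n)]\to p/2 .
\end{equation}

\subsection{Cone times}

Throughout the paper, inequalities between points of $\R^2$ are required to hold in both coordinates.

\begin{defn}\label{def-cone}
Let $Z=(U,V):\R\to\R^2$ be continuous. We call $t$ a \emph{$\pi/2$-cone time}, or just a \emph{cone time}, if $Z\geq Z(t)$ on $[s,t]$ for some $s<t$. The infimum of such $s$ is denoted by $v_Z(t)$, and $[v_Z(t),t]$ is a \emph{cone interval}. The \emph{direction} of $t$ is \emph{left} if $V(v_Z(t))=V(t)$ and \emph{right} if $U(v_Z(t))=U(t)$. We also set
\[
u_Z(t):=\sup\Big\{s<t:\ \min_{[s,t]}U<U(t)\ \text{ and }\ \min_{[s,t]}V<V(t)\Big\}.
\]
\end{defn}

\begin{defn}
A cone time is \emph{maximal} in an interval $I$ if its cone interval is contained in $I$ and does not lie in the interior of another cone interval contained in $I$. Maximal $\F$-times in $I$ are defined likewise, using $\F$-intervals.
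\end{defn}

Given copies $X^n$ of $X$, we build $Z^n$ from $X^n$, and we write $\phi^n,\phi^n_*$ for the match functions of $X^n$. The theorem which we reprove is the following.

\begin{thm}[Gwynne, Mao, and Sun]\label{thm-main}
Let $\cQ\subset\R$ be countable and dense. One can couple copies $\{X^n\}_{n\geq1}$ of $X$ with the Brownian motion $Z$ of~\eqref{eqn-cov} so that a.s.\ all of the following hold.
\begin{enumerate}
\item\label{item-Z} $Z^n\to Z$ uniformly on compacts.
\item\label{item-max} Let $I$ be a bounded open interval with endpoints in $\cQ$, and let $a\in I\cap\cQ$. Let $t$ be the maximal cone time of $Z$ in $I$ whose cone interval contains $a$. Let $i_n$ be the maximal $\F$-time of $X^n$ in $nI$ whose $\F$-interval contains $an$, with $i_n=\lfloor an\rfloor$ if there is none. Then $i_n/n\to t$.
\item\label{item-stop} Let $a,r\in\cQ$ with $r>0$. Let $\tau^{a,r}$ be the first cone time $t\geq a$ of $Z$ with $t-v_Z(t)\geq r$. Let $\iota_n^{a,r}$ be the first $\F$-time $i\geq an$ of $X^n$ with $i-\phi^n(i)\geq rn-1$, or $\infty$ if there is none. Then $\iota_n^{a,r}/n\to\tau^{a,r}$.
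\item\label{item-times} Let $n$ tend to $\infty$ along any sequence, and let $i_n$ be $\F$-times of $X^n$ such that $i_n/n\to t\in\R$ and $\liminf n^{-1}(i_n-\phi^n(i_n))>0$. Then $t$ is a cone time of $Z$, the cone time $i_n/n$ of $Z^n$ eventually has the same direction as $t$, and
\[
n^{-1}\big(i_n,\phi^n(i_n),\phi^n_*(i_n)\big)\to\big(t,v_Z(t),u_Z(t)\big).
\]
\end{enumerate}
\end{thm}

\begin{remark}
The factor $n^{-1}$ in the hypothesis of condition~\ref{item-times} is missing from the statement in~\cite{GMS}, but it is used in the proof there. Without it the hypothesis on $i_n-\phi^n(i_n)$ always holds, and the conclusion would fail, since a fixed time is a.s.\ not a cone time.
\end{remark}

The main step is the convergence of a single random time. For $a\in\R$, let
\[
\cS_a:=\{t\geq a:\ Z\geq Z(t)\text{ on }[a,t]\}.
\]
This closed set consists of $a$ and the cone times $t$ with $v_Z(t)\leq a<t$. For $b>a$, let
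\[
K(a,b):=\max(\cS_a\cap[a,b]).
\]
For integers $l\leq m$, let $k(l,m)$ be the largest $\F$-time $i\in(l,m]$ with $\phi(i)\leq l$, or $k(l,m)=l$ if there is none. Define $k^n$ in the same way from $X^n$, and set $K^n(a,b):=n^{-1}k^n(\lfloor an\rfloor,\lfloor bn\rfloor)$.

\begin{prop}\label{prop-last}
In any coupling in which $Z^n\to Z$ uniformly on compacts a.s., we have $K^n(a,b)\to K(a,b)$ in probability for all $a<b$.
\end{prop}

\subsection{Outline}

Section~\ref{sec-prelim} contains two preliminary lemmas, one on $\F$-intervals and one which excludes ties at Brownian cone times. In Section~\ref{sec-last} we prove the covariance identity and Proposition~\ref{prop-last}. In Section~\ref{sec-cone-conv} we deduce Theorem~\ref{thm-main}.

\section{Preliminary lemmas}\label{sec-prelim}

\subsection{Flexible order intervals}

\begin{lem}\label{lem-word}
Let $i$ be an $\F$-time with $X_{\phi(i)}=\mathsf c$.
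\begin{enumerate}[(a)]
\item The word $X(\phi(i),i)$ contains only $\mathsf H$ symbols.
\item We have $D\geq D(i)$ on $[\phi(i)-1,i]$, and $d^*(\phi(i)-1)=d^*(i)$.
\item If $d(\phi(i)-1)>d(i)$, then $\phi_*(i)<\phi(i)$, $d\geq d(i)$ on $[\phi_*(i)-1,i]$, and $d(\phi_*(i)-1)=d(i)$.
\end{enumerate}
The symmetric statements hold if $X_{\phi(i)}=\mathsf h$. If two distinct $\F$-intervals intersect, then one lies in the interior of the other.
\end{lem}

\begin{proof}
A burger produced during $(\phi(i),i)$ is consumed before time $i$, since the order $X_i$ takes the most recent burger available. An order placed during $(\phi(i),i)$ which accepts cheeseburgers cannot reach past the burger $X_{\phi(i)}$. This proves (a). In particular every $\F$-time in $(\phi(i),i)$ has its match in $(\phi(i),i)$, which gives the last assertion.

The steps of matched symbols cancel, so $D(i)-D(j)$ is the sum of the steps of the symbols of $X(j+1,i)$. For $\phi(i)-1\leq j<i$ this word has no burgers, by (a). Together with (a) itself, this gives (b).

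Under the hypothesis of (c), the word $X(\phi(i),i)$ is not empty. Let $l$ be the index of its rightmost order, so that $\phi_*(i)=\phi(l)<\phi(i)$. Consider the hamburgers and the orders matched to hamburgers. Those in $[\phi(l),l]$ are matched within $[\phi(l),l]$, because hamburgers are consumed in last-in-first-out order. Those in $(l,i]$ are matched within $[\phi(i),i]$, by (a) and the choice of $l$. So none of them appears in $X(\phi_*(i),i)$, and (c) follows in the same way as (b).
\end{proof}

\subsection{A Brownian motion lemma}

For $W\in\{U,V\}$ and $t\in\R$, let
\[
g_W(t):=\sup\{s<t:\ W(s)<W(t)\}.
\]
Almost surely this is finite for all $t$, and then $W(g_W(t))=W(t)$. If $t$ is a cone time of $Z$, then
\[
v_Z(t)=g_U(t)\vee g_V(t)\qquad\text{and}\qquad u_Z(t)=g_U(t)\wedge g_V(t).
\]
At each endpoint of a cone interval, at least one of $U$ and $V$ has a one-sided local minimum. Hence
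\begin{equation}\label{eqn-fixed}
\text{a fixed time is a.s.\ not an endpoint of any cone interval of $Z$.}
\end{equation}
Properties like those in the next lemma are used without proof in~\cite[Section 6.2]{GMS}. We include a proof to keep the paper self-contained.

\begin{lem}\label{lem-ties}
Almost surely, every cone time $t$ of $Z$ satisfies the following.
\begin{enumerate}[(a)]
\item For $W\in\{U,V\}$, we have $W>W(t)$ on $(g_W(t),t)$. In particular $Z>Z(t)$ on $(v_Z(t),t)$.
\item $g_U(t)\neq g_V(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R_a:=\{Z(t)-Z(a):t\in\cS_a\}$. This set is $\sigma$-compact and totally ordered by $\leq$. We first show that a.s.\ both of its coordinate projections have zero length. By stationarity and symmetry, it is enough to consider $a=0$ and the first coordinate.

For $y\geq0$, let $T_y$ be the first $t\geq0$ with $U(t)=-y$, and let $L_y:=V(T_y)$. The process $L$ is left continuous and has independent increments, and $L_{y+h}-L_y$ has the law of $hL_1$. Since $V$ is a multiple of $U$ plus an independent Brownian motion, $\PP(L_1>0)>0$. Fix $x>0$. The event that $L_x>L_{x-x/j}$ for infinitely many $j$ has probability at least $\PP(L_1>0)$, hence probability one by Kolmogorov's zero-one law. On this event $T_x\notin\cS_0$. Moreover $U$ a.s.\ goes below $-x$ immediately after $T_x$, so no other $t\in\cS_0$ has $U(t)=-x$. Fubini's theorem now shows that the projection has zero length.

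Suppose (a) fails, say $U(s)=U(t)$ with $g_U(t)<s<t$. Choose rationals $a,b$ with $g_U(t)<a<s<b<t$ and $b>v_Z(t)$. Then $\min_{[a,b]}U-U(b)=U(t)-U(b)$ lies in the first projection of $R_b$. For fixed $a<b$ this has probability zero, because $\min_{[a,b]}U-U(b)$ has a density and is independent of $R_b$.

Suppose (b) fails, so that $Z(v_Z(t))=Z(t)$. Choose rationals $v_Z(t)<a<b<t$, and let
\[
R_a':=\{Z(s)-Z(a):\ s\leq a,\ Z\geq Z(s)\text{ on }[s,a]\}.
\]
By time reversal, $R_a'$ has the law of $R_0$. We have
\[
Z(b)-Z(a)=\big(Z(v_Z(t))-Z(a)\big)-\big(Z(t)-Z(b)\big)\in R_a'-R_b .
\]
For fixed $a<b$, the left side has a density and is independent of $(R_a',R_b)$. So it suffices to show that $A'-A$ has zero area for all compact $A'\subset R_a'$ and $A\subset R_b$.

Partition the plane into a grid of half-open squares of side $\ep$. The projections of $A$ are compact and have zero length, so $A$ meets $o(1/\ep)$ rows and $o(1/\ep)$ columns as $\ep\to0$. Since $A$ is totally ordered, the squares which it meets can be listed in increasing order, and each is then in a new row or a new column. So $A$ meets $o(1/\ep)$ squares, and the same holds for $A'$. Thus $A'-A$ is covered by $o(\ep^{-2})$ squares of side $2\ep$, and it has zero area.
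\end{proof}

\section{Convergence of the last flexible order}\label{sec-last}

In this section we prove Proposition~\ref{prop-last}. Let
\[
f(x,y):=xy .
\]
We compute the mean of $f$ at the discrete time in Section~\ref{sec-discrete}, bound its mean at the Brownian time in Section~\ref{sec-continuum}, and compare the two in Section~\ref{sec-identify}. The function $f$ is useful because it vanishes on the axes, and the displacement over a complete $\F$-interval or cone interval lies on an axis.

\subsection{The covariance identity}\label{sec-discrete}

\begin{lem}\label{lem-discrete}
For every integer $m\geq1$, we have $\E f\big(D(k(0,m))\big)=\E f(D(m))$.
\end{lem}

\begin{proof}
Read the word backward from time $m$, and cut it into blocks as follows. Let $b_0:=m$, and for $j\geq1$ let
\[
b_j:=\begin{cases}\phi(b_{j-1})-1&\text{if }X_{b_{j-1}}=\F,\\ b_{j-1}-1&\text{otherwise.}\end{cases}
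\]
The $j$th block is the word $X_{b_j+1}\dots X_{b_{j-1}}$. It is either a single symbol other than $\F$, or the word on an $\F$-interval. The times $m-b_j$ are stopping times for the sequence $X_m,X_{m-1},\dots$, and the blocks are iid. By Lemma~\ref{lem-word}(a), every $\F$ is matched inside its own block. So the steps of $D$ along a block are determined by that block alone.

For $1\leq j\leq m$, let
\[
(\alpha_j,\beta_j):=D(b_{j-1}\vee0)-D(b_j\vee0).
\]
These vectors are bounded and sum to $D(m)$. We make two observations.
\begin{itemize}
\item The variables $\alpha_j+\beta_j$ are orthogonal in $L^2$. Indeed, they are the increments of the simple random walk $l\mapsto S(m)-S(m-l)$ between the bounded stopping times $(m-b_j)\wedge m$.
\item The variables $\alpha_j-\beta_j$ are orthogonal in $L^2$. Indeed, exchange $\mathsf h\leftrightarrow\mathsf c$ and $\mathsf H\leftrightarrow\mathsf C$ in the $j$th block only. This preserves the lengths of the blocks and their joint law. It changes the sign of $\alpha_j-\beta_j$ and fixes $\alpha_{j'}-\beta_{j'}$ for $j'\neq j$.
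\end{itemize}
Since $4xy=(x+y)^2-(x-y)^2$, it follows that
\begin{equation}\label{eqn-blocks}
\E f(D(m))=\E\sum_{j=1}^m\alpha_j\beta_j .
\end{equation}

If the $j$th block lies in $[1,m]$, then $\alpha_j\beta_j=0$. This is clear for a single symbol, and it follows from Lemma~\ref{lem-word}(b) for an $\F$-interval. Blocks in $(-\infty,0]$ also contribute zero. So only a block containing both $0$ and $1$ can contribute to~\eqref{eqn-blocks}. Such a block is an $\F$-interval $[\phi(i),i]$ with $\phi(i)\leq0<i$, and it contributes $f(D(i))$. Every $\F$ in $(i,m]$ is matched inside its own block, so $i=k(0,m)$. If there is no such block, then $k(0,m)=0$ for the same reason. In both cases the sum in~\eqref{eqn-blocks} equals $f(D(k(0,m)))$.
\end{proof}

\subsection{The Brownian counterpart}\label{sec-continuum}

\begin{lem}\label{lem-continuum}
For $a<b$, we have $\E f\big(Z(K(a,b))-Z(a)\big)\leq\frac p2(b-a)$.
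\end{lem}

\begin{proof}
Again we read the path backward. Let $B(s):=Z(b-s)-Z(b)$ for $s\geq0$, which is a Brownian motion with covariances~\eqref{eqn-cov}. Say that $r\in[0,t]$ is a \emph{base} for $t$ if $B\geq B(r)$ on $[r,t]$. Let $\rho_t$ be the smallest base for $t$, and let
\[
Y_t:=B(t)-B(\rho_t)\in[0,\infty)^2 .
\]
Then $\rho_{b-a}=b-K(a,b)$ and $Y_{b-a}=Z(a)-Z(K(a,b))$. By Brownian scaling, $\E f(Y_t)=ct$ for a constant $c\geq0$, which is finite since $|Y_1|\leq2\max_{[0,1]}|B|$. We must show that $c\leq p/2$.

Let $M_t:=B(1+t)-B(\rho_1)$. Given $B|_{[0,1]}$, this is a Brownian motion started from $Y_1$. Let
\[
T:=1\wedge\inf\{t\geq0:\ M_t\notin[0,\infty)^2\}.
\]
Define $Y'$ from the path $B(1+T+\cdot)-B(1+T)$ in the way that $Y$ is defined from $B$. By the strong Markov property, $Y'$ is a copy of $Y$ independent of $T$. We claim that
\begin{equation}\label{eqn-restart}
f(Y_2)=f(M_T)+f(Y'_{1-T}).
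\end{equation}
No $r<\rho_1$ is a base for $2$, since it would then be a base for $1$. If $T=1$, then $\rho_1$ is a base for $2$. So $Y_2=M_1$, and~\eqref{eqn-restart} holds because $Y_0'=0$. If $T<1$, then $M_T$ lies on an axis, so $f(M_T)=0$. In this case there is an $s\in(1+T,2]$ with $B(s)\not\geq B(\rho_1)$. Each $r\in[\rho_1,1+T]$ satisfies $B(r)\geq B(\rho_1)$, hence $B(s)\not\geq B(r)$, and so $r$ is not a base for $2$. Therefore $\rho_2>1+T$ and $Y_2=Y'_{1-T}$. This proves~\eqref{eqn-restart}.

The process $f(M_t)-pt/2$ is a martingale, and $\E f(M_0)=c$. Taking expectations in~\eqref{eqn-restart} and using optional stopping gives
\[
2c=c+\frac p2\,\E T+c\,(1-\E T),\qquad\text{that is,}\qquad\Big(c-\frac p2\Big)\E T=0 .
\]
If $c>0$, then $Y_1$ lies in the open quadrant with positive probability, so $\E T>0$. Hence $c\in\{0,p/2\}$.
\end{proof}

\subsection{Identifying the limit}\label{sec-identify}

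\begin{proof}[Proof of Proposition~\ref{prop-last}]
Write $K^n=K^n(a,b)$, $K=K(a,b)$, and $a_n=\lfloor an\rfloor/n$. Let
\[
G_n:=f\big(Z^n(K^n)-Z^n(a_n)\big),\qquad G:=f\big(Z(K)-Z(a)\big).
\]
By translation invariance, Lemma~\ref{lem-discrete}, \eqref{eqn-cov-limit}, and Lemma~\ref{lem-continuum},
\begin{equation}\label{eqn-means}
\lim_{n\to\infty}\E G_n=\frac p2(b-a)\geq\E G .
\end{equation}

Next we compare $G_n$ and $G$ pathwise. By Lemma~\ref{lem-word}(b), $Z^n\geq Z^n(K^n)$ on $[a_n,K^n]$. So a.s.\ every limit point of $(K^n)$ belongs to $\cS_a\cap[a,K]$. If $s<t$ are in $\cS_a$, then $t$ is a cone time, and $v_Z(t)<a$ by~\eqref{eqn-fixed}. Lemma~\ref{lem-ties}(a) then gives $Z(t)<Z(s)\leq Z(a)$. Thus $t\mapsto f(Z(t)-Z(a))$ is strictly increasing on $\cS_a$. Consequently, a.s.
\begin{equation}\label{eqn-pathwise}
\limsup_{n\to\infty}G_n\leq G,\quad\text{and $K^n\to K$ along any subsequence on which $G_n\to G$.}
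\end{equation}

We have $0\leq G_n\leq\frac14\max_{t\in[a_n,b]}\big((U^n+V^n)(t)-(U^n+V^n)(a_n)\big)^2$, and $U^n+V^n$ is a rescaled simple random walk. By Doob's inequality, $(G_n)$ is bounded in $L^2$, hence uniformly integrable. So~\eqref{eqn-pathwise} gives $\E(G_n-G)^+\to0$. Since
\[
\E|G_n-G|=2\,\E(G_n-G)^++\E G-\E G_n ,
\]
it follows from~\eqref{eqn-means} that $G_n\to G$ in $L^1$. Every subsequence therefore has a further subsequence along which $G_n\to G$ a.s. By~\eqref{eqn-pathwise}, $K^n\to K$ a.s.\ along it. Hence $K^n\to K$ in probability.
\end{proof}

The same argument recovers the classical fact that cone times exist, in the form which we will need.

\begin{cor}\label{cor-exist}
For each $a\in\R$, a.s.\ the set $\cS_a$ is unbounded and $a$ is not isolated in $\cS_a$.
\end{cor}

\begin{proof}
We may take $a=0$. By~\eqref{eqn-means} and the $L^1$ convergence just proved, $\E f(Z(K(0,1)))=p/2$, so $\PP(K(0,1)>0)>0$. The time $K(0,b)$ is non-decreasing in $b$ and has the law of $bK(0,1)$. Hence the event that $K(0,b)>0$ for all $b>0$ has positive probability. By Blumenthal's zero-one law it has probability one. The same scaling relation then shows that $K(0,b)\to\infty$ a.s.\ as $b\to\infty$.
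\end{proof}

\begin{remark}
Proposition~\ref{prop-last} and Corollary~\ref{cor-exist} give $\lim_{\delta\to0}\liminf_{n\to\infty}\PP(k(0,n)\geq\delta n)=1$. This is~\cite[Proposition 1.9]{GMS}, which is identified there as the main difficulty.
\end{remark}

\section{Convergence of the cone times}\label{sec-cone-conv}

It remains to deduce Theorem~\ref{thm-main}. We first treat condition~\ref{item-times}, which holds in every coupling satisfying condition~\ref{item-Z}. Proposition~\ref{prop-last} then supplies its converse, and the two together give conditions~\ref{item-max} and~\ref{item-stop}.

\subsection{Limits of flexible order times}

\begin{lem}\label{lem-closed}
In any coupling in which $Z^n\to Z$ uniformly on compacts a.s., condition~\ref{item-times} of Theorem~\ref{thm-main} holds a.s.
\end{lem}

\begin{proof}
Work on the event that $Z^n\to Z$ and the conclusion of Lemma~\ref{lem-ties} holds. Let $i_n$ and $t$ be as in condition~\ref{item-times}. By splitting the sequence in two and using symmetry, we may assume that each $i_n$ is matched to a cheeseburger. Put $t_n:=i_n/n$ and $s_n:=(\phi^n(i_n)-1)/n$. By Lemma~\ref{lem-word}(b), $Z^n\geq Z^n(t_n)$ on $[s_n,t_n]$. Since $\limsup s_n<t$, it follows that $t$ is a cone time of $Z$.

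We will use the following observation, for $W\in\{U,V\}$ and any times $r_n$ with $\limsup r_n<t$:
\begin{equation}\label{eqn-level}
\text{if }\ W^n(r_n)=W^n(t_n)=\min_{[r_n,t_n]}W^n\ \text{ for large $n$, then }\ r_n\to g_W(t).
\end{equation}
Indeed, let $r\in[-\infty,t)$ be a limit point of $(r_n)$. Then $W\geq W(t)$ on $(r,t]$, so $r\geq g_W(t)$. In particular $r$ is finite and $W(r)=W(t)$. Lemma~\ref{lem-ties}(a) now forces $r=g_W(t)$.

By Lemma~\ref{lem-word}(b) and~\eqref{eqn-level}, $s_n\to g_V(t)$. Hence $U\geq U(t)$ on $[g_V(t),t]$, that is, $g_U(t)\leq g_V(t)$. By both parts of Lemma~\ref{lem-ties},
\[
u_Z(t)=g_U(t)<g_V(t)=v_Z(t)\qquad\text{and}\qquad U(v_Z(t))>U(t).
\]
So $t$ is a left cone time and not a right one, and $\phi^n(i_n)/n\to v_Z(t)$. For large $n$ we have $U^n(s_n)>U^n(t_n)$. Then Lemma~\ref{lem-word}(c) and~\eqref{eqn-level}, with $W=U$ and $r_n=(\phi_*^n(i_n)-1)/n$, give $\phi^n_*(i_n)/n\to u_Z(t)$.

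Finally, let $v_n:=v_{Z^n}(t_n)$. We have $v_n\leq s_n$, and $\liminf v_n\geq v_Z(t)$ by uniform convergence. So $v_n\to v_Z(t)$, and $U^n(v_n)>U^n(t_n)$ for large $n$. Since $Z^n(v_n)-Z^n(t_n)$ lies on an axis, $t_n$ is then a left cone time of $Z^n$ and not a right one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\emph{The coupling.} By Theorem~\ref{thm-she} and the Skorokhod representation theorem, there is a coupling to which Proposition~\ref{prop-last} applies. Hence
\[
\big(Z^n,\ (K^n(a,b))_{a<b,\ a,b\in\mathbb Q}\big)\to\big(Z,\ (K(a,b))_{a<b,\ a,b\in\mathbb Q}\big)
\]
in law for the product topology. Apply the Skorokhod theorem again to make this convergence almost sure. Then sample each $X^n$ from its regular conditional law given the left side. In this coupling condition~\ref{item-Z} holds, and condition~\ref{item-times} holds by Lemma~\ref{lem-closed}.

\medskip
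\emph{Every cone interval is a limit of $\F$-intervals.} We claim that a.s., for every cone time $t$ of $Z$, there are $\F$-times $j_n$ of $X^n$, defined for all large $n$, such that
\begin{equation}\label{eqn-approx}
j_n/n\to t\qquad\text{and}\qquad\phi^n(j_n)/n\to v_Z(t).
\end{equation}
Choose a rational $a\in(v_Z(t),t)$, so that $t\in\cS_a$. For each rational $b>t$ we have $K^n(a,b)\to K(a,b)\in[t,b]$. So for large $n$, the integer $nK^n(a,b)$ is an $\F$-time $j$ with $\phi^n(j)\leq an<j$. Among all $\F$-times with this property, let $j_n$ be one closest to $tn$. Then $\limsup|j_n/n-t|\leq b-t$ for each rational $b>t$, so $j_n/n\to t$. Since $\phi^n(j_n)/n\leq a<t$, condition~\ref{item-times} gives the second limit in~\eqref{eqn-approx}.

Since $\cQ$ is countable, it suffices to verify each of the two remaining conditions a.s.\ for a fixed choice of its parameters.

\medskip
\emph{Condition~\ref{item-max}.} Let $\cA$ be the set of cone times $t$ with $a\in[v_Z(t),t]\subset\overline I$. By~\eqref{eqn-fixed}, every $t\in\cA$ satisfies $v_Z(t)<a<t$ and $[v_Z(t),t]\subset I$. The set $\cA$ is not empty. Indeed, by Corollary~\ref{cor-exist} we can let $t\downarrow a$ through $\cS_a\setminus\{a\}$, and then $v_Z(t)\to a$, since otherwise $a$ would be a cone time.

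The $\F$-intervals containing $an$ are strictly nested, by Lemma~\ref{lem-word}. So $i_n$ is the largest $\F$-time $i$ with $an\in[\phi^n(i),i]\subset nI$, when one exists. Applying~\eqref{eqn-approx} to the elements of $\cA$ shows that one exists for large $n$, and that
\[
\liminf_{n\to\infty}i_n/n\geq\sup\cA>a .
\]
Since $\phi^n(i_n)\leq an$, condition~\ref{item-times} now shows that every limit point of the bounded sequence $(i_n/n)$ lies in $\cA$. Hence $\cA$ has a largest element, and $i_n/n\to\max\cA$.

If $t<t'$ are in $\cA$, then $t\in(v_Z(t'),t')$, so $Z(t)>Z(t')$ by Lemma~\ref{lem-ties}(a). Therefore $Z>Z(t')$ on $[v_Z(t),t]$, and this interval lies in $(v_Z(t'),t')$. So $\max\cA$ is the unique maximal cone time in $I$ whose cone interval contains $a$. This proves condition~\ref{item-max}.

\medskip
\emph{Condition~\ref{item-stop}.} The time $\tau:=\tau^{a,r}$ is the first $t\geq a$ such that $Z\geq Z(t)$ on $[t-r,t]$. The set of such $t$ is closed. It contains $\cS_a\cap[a+r,\infty)$, so it is not empty by Corollary~\ref{cor-exist}. Thus $\tau$ is a finite stopping time for the increments of $Z$ after time $a-r$.

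By the strong Markov property and Corollary~\ref{cor-exist}, there are a.s.\ times $t>\tau$ in $\cS_\tau$ arbitrarily close to $\tau$. Each of them is a cone time with $t>a$ and $v_Z(t)\leq\tau-r<t-r$. Applying~\eqref{eqn-approx} to these times gives $\limsup\iota_n^{a,r}/n\leq\tau$. Conversely, by condition~\ref{item-times}, every limit point of $(\iota_n^{a,r}/n)$ is a cone time $t\geq a$ with $t-v_Z(t)\geq r$, and so is at least $\tau$. Hence $\iota_n^{a,r}/n\to\tau$, which completes the proof. \qed

\end{document}
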